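\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\ns}[1]{{}^*{#1}}
\newcommand{\st}{{}^\circ}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\E}{\mathbb E}

\title{Admissibility is Bayes optimality against nonstandard competitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duanmu, Roy and Schrittesser proved that an admissible procedure is Bayes under a hyperfinite prior charging every standard parameter, provided it is compared with standard procedures only. We strengthen their theorem without adding any hypothesis. A single prior makes the procedure strictly better than every standard competitor, except for ties that no prior can avoid. The same prior makes it Bayes against the nonstandard members of all precompact convex classes at once, up to an error that is infinitesimal relative to the mass of each standard parameter. We determine exactly which classes of competitors can be allowed. An example with countably many parameters shows that the error cannot be removed, and that neither lexicographic systems of priors nor sequences of priors can replace the hyperfinite prior. As an application of Bayes optimality as a necessary condition, we prove that the Graybill--Deal estimator of a common normal mean is inadmissible, for every number of samples and all sample sizes.
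\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Wald \cite{wald}, the study of admissibility has rested on its relationship with Bayes optimality. With finitely many parameters and the randomizations of finitely many procedures, the relationship is exact: a procedure is admissible if and only if it is Bayes under a strictly positive prior. In larger problems one prior is not enough, and several substitutes have been proposed.

The substitute most used in practice is due to Blyth \cite{blyth}. One looks for priors under which the excess Bayes risk of the procedure is negligible compared with the mass of any fixed region. Stein \cite{stein} showed that a condition of this kind is also necessary, under compactness and minimax assumptions; see also Le~Cam \cite{lecam} and Farrell \cite{farrell}. These theorems compare the procedure with all competitors simultaneously, but they give only approximate optimality.

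A second substitute is a lexicographic system of priors \cite{bbd}. For a finite parameter space and any convex class of procedures, admissibility is equivalent to optimality under such a system with full support. A direct proof was recently given by Kambhampati \cite{kambhampati}, who points out that it also follows from work of Mart\'inez-Legaz \cite{ml}. A closely related characterization is in \cite{ckkr}.

For arbitrary parameter spaces, Duanmu and Roy \cite{dr} characterized extended admissibility using priors with infinitesimal masses. Duanmu, Roy and Schrittesser \cite[Theorem~3.2]{drs} then treated admissibility itself. They showed that, in a convex class with finite risks, an admissible $\delta_0$ is Bayes \emph{among the standard procedures} under a hyperfinite prior $\Pi$ that charges every standard parameter. Their statement leaves two matters open. It does not say which procedures tie with $\delta_0$. It also does not compare $\delta_0$ with nonstandard procedures, such as the Bayes procedure for $\Pi$ itself. The latter is the comparison one actually makes when carrying out Blyth's method.

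\medskip

Theorem~\ref{t.main} addresses both matters with one prior, under no further hypothesis, and allows competitors of infinite risk. Among standard procedures, the ties are exactly those forced by convexity. Against the nonstandard members of every precompact convex class, $\delta_0$ loses at most an amount that is negligible compared with every standard atom of $\Pi$. It strictly wins against such a member unless that member is infinitely close to a limit of the forced ties. In a compact problem, this covers every internal procedure.

The proof has two ingredients besides saturation. One is the reduction to finitely many parameters, which we borrow from \cite[Lemma~3.3]{drs}. The other is a separation lemma that imposes exact linear equations and infinitely many inequalities together. Separating a compact risk set by finitely supported priors is the method of Stein and Le~Cam, and isolating a face by a cone and its lineality space is familiar from lexicographic separation \cite{hw}. The new point is that the exact and the uniform conclusions can be had from the same prior.

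One would like to drop precompactness, or the error term, or the infinitesimals. None of these is possible. Theorem~\ref{t.range} gives a necessary and sufficient condition for a family of classes to be allowed as competitors. Theorem~\ref{t.example} exhibits a compact problem with countably many parameters and two actions in which the error term is needed and the lexicographic characterization fails, even with transfinitely many finitely additive priors. In that problem the theorem of \cite{drs} also fails in every ultrapower over $\N$. Halpern \cite{halpern} showed that nonstandard probabilities are more general than lexicographic systems on infinite spaces; our example shows that admissibility requires this extra generality. For extreme procedures in separable compact problems, on the other hand, an ordinary sequence of priors suffices (Corollary~\ref{c.seq}).

\medskip

Finally we turn to the Graybill--Deal estimator \cite{gd}. Its admissibility within restricted classes is studied in \cite{sm} and \cite[Section~5.1]{drs}, and other admissible estimators of a common mean are constructed in \cite{kubokawa}. Its unrestricted admissibility is recorded in \cite{drs} as a well-known open question, and we know of no later solution. Theorem~\ref{t.gd} shows that it is inadmissible. The proof establishes the existence of a better estimator; it gives no formula for it and no estimate of the gain.

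\section{Some technicalities}

\subsection{Decision problems and compactness}

Only risk functions enter our general results. A \emph{decision problem} is therefore a triple $(\Theta,\D,r)$, where $\Theta$ and $\D$ are nonempty sets and $r\colon\Theta\times\D\to(-\infty,\infty]$. Write $r_\delta=r(\cdot,\delta)$. A function $g$ \emph{dominates} $g'$ if $g\le g'$ and $g\ne g'$. A procedure $\delta_0$ is \emph{admissible} if no $r_\delta$ dominates $r_{\delta_0}$.

We give $\F=(-\infty,\infty]^\Theta$ the product topology and put $0\cdot\infty=0$. Addition is continuous on $\F$, and a compact subset of $\F$ is bounded below in each coordinate. For a finitely supported measure $\nu\ge0$ on $\Theta$, let $\nu(f)=\sum_\theta\nu(\{\theta\})f(\theta)$. This is a continuous function of $f\in\F$. For a prior $\pi$ we write $r(\pi,\delta)=\pi(r_\delta)$.

\begin{definition}
Let $K\subseteq\D$ be nonempty, and let $\Lim K$ be the closure of $\{r_\delta:\delta\in K\}$ in the compact space $[-\infty,\infty]^\Theta$.
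\begin{enumerate}
\item $K$ is \emph{convex} if for all $\delta,\delta'\in K$ and $\lambda\in(0,1)$ there is $\delta''\in K$ with $r_{\delta''}\le\lambda r_\delta+(1-\lambda)r_{\delta'}$.
\item $K$ is \emph{precompact} if for every $g\in\Lim K$ there is $\delta\in\D$ with $r_\delta\le g$.
\end{enumerate}
\end{definition}

Classes closed under randomization are convex, and so are convex sets of nonrandomized estimators under a convex loss. Precompactness is a version of Wald's weak compactness. It holds whenever $K$ has a compact topology making each $r(\theta,\cdot)$ lower semicontinuous. Examples are the randomizations of finitely many procedures, and the class of all procedures in a dominated model with a compact metric action space and a nonnegative lower semicontinuous loss (see \cite{lecam} and \cite[Appendix]{brown}).

\subsection{Nonstandard analysis}

As in \cite{drs}, we work in a polysaturated extension of a superstructure containing the problem. Thus a family of internal conditions indexed by a standard set is satisfiable if it is finitely satisfiable. A \emph{hyperprior} is an internal probability measure on $\ns\Theta$ with hyperfinite support. For a hyperreal $\rho>0$, we write $x\gg\rho$ if $x>n\rho$ for all $n\in\N$; the value $x=\infty$ is allowed.

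For $\Delta\in\ns\D$, let $\st r_\Delta\in[-\infty,\infty]^\Theta$ be the function $\theta\mapsto\st\big(\ns r(\ns\theta,\Delta)\big)$. It is the standard part of the internal risk function $r_\Delta$ in the product topology. In particular, $\Delta\in\ns K$ implies $\st r_\Delta\in\Lim K$.

\section{Hyperpriors and admissibility}

Fix $\delta_0\in\D$ whose risk function $r_0=r_{\delta_0}$ is finite.

\begin{definition}
For a hyperprior $\Pi$ and $\Delta\in\ns\D$, let
\[
e_\Pi(\Delta)=\ns r(\Pi,\Delta)-\ns r(\Pi,\ns\delta_0).
\]
The \emph{face} of $\delta_0$ is
\[
F=\{\delta\in\D:\ \lambda r_\delta+(1-\lambda)r_{\delta'}\le r_0\text{ for some }\delta'\in\D,\ \lambda\in(0,1)\}.
\]
We call $\delta_0$ \emph{extreme} if $r_\delta=r_0$ for all $\delta\in F$.
\end{definition}

If $e_\Pi(\ns\delta)\ge0$ for all $\delta\in\D$, then $e_\Pi(\ns\delta)=0$ for all $\delta\in F$. So the members of $F$ tie with $\delta_0$ under every prior that makes $\delta_0$ Bayes.

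\begin{theorem}\label{t.main}
Let $\D$ be convex, and let $\tilde\Theta\subseteq\ns\Theta$ be any hyperfinite set containing all standard parameters. Then $\delta_0$ is admissible if and only if there are a hyperprior $\Pi$ concentrated on $\tilde\Theta$ and a hyperreal $\rho>0$ with the following properties.
\begin{enumerate}[(a)]
\item $\Pi(\{\ns\theta\})\gg\rho$ for every $\theta\in\Theta$.
\item $e_\Pi(\ns\delta)=0$ for every $\delta\in F$, and $e_\Pi(\ns\delta)\gg\rho$ for every $\delta\in\D\setminus F$.
\item $e_\Pi(\Delta)\ge-\rho$ for every precompact convex $K\subseteq\D$ and every $\Delta\in\ns K$.
\item For $\Delta$ as in \textup{(c)}, $e_\Pi(\Delta)\gg\rho$ unless $\st r_\Delta\in\Lim F$.
\end{enumerate}
\end{theorem}

The conclusion of \cite[Theorem~3.2]{drs} is that $\Pi(\{\ns\theta\})>0$ and $e_\Pi(\ns\delta)\ge0$ for standard $\theta$ and $\delta$, and is contained in (a) and (b). When $\D$ itself is precompact, (a) and (c) are a nonstandard form of the Stein--Le~Cam condition. Suppose in addition that $\delta_0$ is extreme. Then (b) says that $\delta_0$ is, up to equality of risk, the \emph{unique} Bayes procedure among the standard ones. By (d), every internal procedure doing at least as well has risk infinitely close to $r_0$ at each standard parameter.

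An admissible procedure whose risk is not everywhere finite remains admissible on the set where its risk is finite, so the theorem applies on that set.

\subsection{Finitely supported priors separating compact sets}

In this subsection $\D$ is convex and $\delta_0$ is admissible, and all objects are standard. Put $f_\delta=r_\delta-r_0$ and
\[
T=\{f\in\F: f\ge tf_\delta\text{ for some }t>0,\ \delta\in\D\},\qquad
N=\{f\in\R^\Theta: f\in T,\ -f\in T\}.
\]
The set $T$ contains $0$ and is closed under multiplication by positive numbers and under passing to a larger function. It is closed under addition because $\D$ is convex. Hence $N$ is a vector space.

\begin{lemma}\label{l.cone}\leavevmode
\begin{enumerate}[(i)]
\item If $f\in T$ and $f\le0$, then $f=0$. Hence every nonzero element of $N$ takes a negative value, and $1_{\{\theta\}}\in T\setminus N$ for each $\theta$.
\item If $f,g\in T$ and $f+g\le l$ for some $l\in N$, then $f\in N$.
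\item $f_\delta\in N$ if and only if $\delta\in F$. If $f\in N$ and $f\ge f_\delta$, then $f=f_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $tf_\delta\le f\le0$, then $f_\delta=0$ by admissibility, so $f=0$. For the second sentence, apply this to $-l$, where $l\in N$ and $l\ge0$.

(ii) Both $f$ and $g$ are finite, and $-f\ge g-l\in T$.

(iii) Each of the two conditions says that $f_\delta+tf_{\delta'}\le0$ for some $t>0$ and $\delta'\in\D$. For the last assertion, apply (i) to $f_\delta-f\in T$.
\end{proof}

For nonempty compact sets $B_1,\dots,B_n\subseteq\F$, let
\[
[B_1,\dots,B_n]=\Big\{f\in\F: f\ge\sum_i\lambda_ib_i\text{ for some }b_i\in B_i,\ \lambda_i\ge0,\ \sum_i\lambda_i=1\Big\}.
\]

\begin{lemma}\label{l.hull}\leavevmode
\begin{enumerate}[(i)]
\item $[B_1,\dots,B_n]$ is compact. If all the $B_i$ are convex, or all lie in $T$, or all lie in $T\setminus N$, then it has the same property.
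\item If $K\subseteq\D$ is convex and precompact, then
\[
A_K=\{f\in\F:f\ge g-r_0\text{ for some }g\in\Lim K\}
\]
is a compact convex subset of $T$, and $A_K\cap N\subseteq\{f_\delta:\delta\in F\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set lies in a compact product $\prod_\theta[c_\theta,\infty]$ with $c_\theta\in\R$. For each $\theta$, the sum $\sum_i\lambda_ib_i(\theta)$ is lower semicontinuous in $(\lambda,b_1,\dots,b_n)$. So the tuples $(f,\lambda,b_1,\dots,b_n)$ satisfying the defining inequality form a compact set, and its projection is compact. Convexity and inclusion in $T$ are immediate. Inclusion in $T\setminus N$ follows from Lemma~\ref{l.cone}(ii).

(ii) Precompactness gives $\Lim K\subseteq\F$, so $A_K=[\Lim K-r_0]$ is compact. Let $g,g'\in\Lim K$ and $\lambda\in(0,1)$. Approximate $g$ and $g'$ by nets of risk functions from $K$, use the convexity of $K$, and take a cluster point. This gives $g''\in\Lim K$ with $g''\le\lambda g+(1-\lambda)g'$, so $A_K$ is convex. Every $f\in A_K$ satisfies $f\ge f_\delta$ for some $\delta\in\D$. Thus $A_K\subseteq T$, and the last assertion follows from Lemma~\ref{l.cone}(iii).
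\end{proof}

The next lemma is the main step. Its measure annihilates $L$ exactly, although $B$ may be infinite-dimensional and may contain functions with infinite values.

\begin{lemma}\label{l.sep}
Let $B\subseteq T\setminus N$ be nonempty, compact and convex, and let $L$ be a finite-dimensional subspace of $N$. There is a finitely supported measure $\nu\ge0$ that vanishes on $L$ and satisfies $\inf_{b\in B}\nu(b)>0$.
\end{lemma}

\begin{proof}
We first reduce to finitely many parameters. Fix a norm on $L$. Every element of the unit sphere of $L$ takes a negative value. By compactness, there are a nonempty finite $\Theta_0\subseteq\Theta$ and $\eta>0$ with
\[
\min_{\theta\in\Theta_0}l(\theta)\le-\eta\|l\|\qquad(l\in L).
\]
Let $c\le0$ be a lower bound for the elements of $B$ on $\Theta_0$. Any $l\in L$ with $l\ge c$ on $\Theta_0$ belongs to the compact ball $L_0=\{l\in L:\|l\|\le|c|/\eta\}$.

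By Lemma~\ref{l.cone}(ii), the compact sets $\{(b,l)\in B\times L_0:b(\theta)\le l(\theta)\}$, for $\theta\in\Theta$, have empty intersection. Hence there is a finite $\Theta_1\supseteq\Theta_0$ such that
\begin{equation}\label{e.finite}
\text{no pair }(b,l)\in B\times L\text{ satisfies }b\le l\text{ on }\Theta_1.
\end{equation}

Next we remove the infinite values. The cone
\[
Z=\{z\in\R^{\Theta_1}:z\le l|_{\Theta_1}\text{ for some }l\in L\}
\]
is polyhedral, hence closed. For $M\in\N$, let $B_M$ be the convex hull of the functions $\min(b,M)|_{\Theta_1}$ with $b\in B$. It is a compact subset of $\R^{\Theta_1}$.

We claim that $B_M\cap Z=\emptyset$ for some $M$. Otherwise Carath\'eodory's theorem gives, for every $M$, a probability vector $\lambda^M$ and elements $b_i^M\in B$ and $l^M\in L$ with
\[
\sum_{i=0}^{|\Theta_1|}\lambda_i^M\min(b_i^M,M)\le l^M\quad\text{on }\Theta_1.
\]
The left side is at least $c$ on $\Theta_0$, so $l^M\in L_0$. Pass to a subnet along which $\lambda^M\to\lambda$, $b_i^M\to b_i\in B$ and $l^M\to l$. The terms with $\lambda_i=0$ have nonnegative lower limit, since $B$ is bounded below on $\Theta_1$. Therefore $\sum_i\lambda_ib_i\le l$ on $\Theta_1$. As $B$ is convex, this contradicts \eqref{e.finite}.

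For such an $M$, strict separation gives $\nu\in\R^{\Theta_1}$ with $\nu\le0$ on $Z$ and $\min_{B_M}\nu>0$. The first property forces $\nu\ge0$ and $\nu|_L=0$. Finally, $\nu(b)\ge\nu(\min(b,M))\ge\min_{B_M}\nu$ for $b\in B$.
\end{proof}

\begin{lemma}\label{l.finite}
Let $A_1,\dots,A_m\subseteq T$ and $Q_1,\dots,Q_n\subseteq T\setminus N$ be nonempty compact convex sets, with $n\ge1$. Let $L\subseteq N$ be a finite-dimensional subspace and let $\varepsilon>0$. There is a finitely supported measure $\nu\ge0$ with
\[
\nu=0\text{ on }L,\qquad\nu\ge-\varepsilon\text{ on each }A_i,\qquad\nu\ge1/\varepsilon\text{ on each }Q_j.
\]
\end{lemma}

\begin{proof}
Let $A=[\{0\},A_1,\dots,A_m]$ and $Q=[Q_1,\dots,Q_n]$. By Lemmas~\ref{l.hull}(i) and~\ref{l.cone}(ii), $B=A+\varepsilon^2Q$ is a compact convex subset of $T\setminus N$. Take $\nu$ from Lemma~\ref{l.sep} and $\gamma\in(0,\infty)$ with $\nu\ge\gamma$ on $B$. Since $A$ is compact and contains $0$, the number $\alpha=-\min_A\nu$ lies in $[0,\infty)$. Then $\varepsilon^2\nu(q)\ge\alpha+\gamma$ for all $q\in Q$. The measure $\varepsilon\nu/(\alpha+\gamma)$ is as required.
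\end{proof}

\subsection{One hyperprior for all competitors}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose (a) and (b) hold and $r_\delta$ dominates $r_0$. Choose $\theta$ with $f_\delta(\theta)<0$. By transfer, $e_\Pi(\ns\delta)\le\Pi(\{\ns\theta\})f_\delta(\theta)<0$, contradicting (b).

Conversely, let $\delta_0$ be admissible. Consider the following conditions on an internal measure $\nu\ge0$ concentrated on $\tilde\Theta$:
\begin{align}
\nu(\ns l)&=0&&\text{for each }l\in N,\label{e.N}\\
\nu&\ge-1\text{ on }\ns A&&\text{for each nonempty compact convex }A\subseteq T,\label{e.A}\\
\nu&\ge n\text{ on }\ns Q&&\text{for each nonempty compact convex }Q\subseteq T\setminus N\text{ and }n\in\N.\label{e.Q}
\end{align}
By Lemma~\ref{l.finite} and transfer, any finitely many of them are satisfied by the extension of a standard finitely supported measure, and such an extension is concentrated on $\tilde\Theta$. Saturation gives a $\nu$ satisfying all of them.

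Taking $Q=\{1_{\{\theta\}}\}$ shows that $\nu(\{\ns\theta\})\gg1$. Put $\rho=1/\nu(\tilde\Theta)$ and $\Pi=\rho\nu$. Then (a) holds, and $e_\Pi(\Delta)=\rho\,\nu(r_\Delta-\ns r_0)$ for every $\Delta\in\ns\D$.

For (b), use Lemma~\ref{l.cone}(iii): apply \eqref{e.N} if $\delta\in F$, and \eqref{e.Q} with $Q=\{f_\delta\}$ if $\delta\notin F$. For (c), note that $r_\Delta-\ns r_0\in\ns{A_K}$ by transfer, and apply \eqref{e.A}.

For (d), suppose that $g=\st r_\Delta\notin\Lim F$. Choose a neighbourhood $V$ of $g$ in $[-\infty,\infty]^\Theta$ that is a product of closed intervals and misses $\Lim F$. The set
\[
Q=\{f\in A_K:f+r_0\in V\}
\]
is compact and convex and contains $g-r_0$. It misses $N$ by Lemma~\ref{l.hull}(ii). Since $r_\Delta\in\ns V$, we have $r_\Delta-\ns r_0\in\ns Q$. Now \eqref{e.Q} gives $e_\Pi(\Delta)\gg\rho$.
\end{proof}

\section{Stein's condition and Blyth's method}

\subsection{Which competitors can be allowed}

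We now find the exact range of part (c). Here $\D$ need not be convex. Suppose that $K\subseteq\D$ is nonempty and that each $r(\theta,\cdot)$ is bounded below on $K$. Let $\overline K\subseteq\F$ be the closure of the convex hull of $\{r_\delta:\delta\in K\}$.

\begin{theorem}\label{t.range}
Let $\delta_0$ have finite risk, and let $\mathcal K$ be any family of such sets $K$. The following are equivalent.
\begin{enumerate}
\item There are a hyperprior $\Pi$ and $\rho>0$ such that $\Pi(\{\ns\theta\})\gg\rho$ for all $\theta\in\Theta$, $e_\Pi(\ns\delta)\ge0$ for all $\delta\in\D$, and $e_\Pi(\Delta)\ge-\rho$ for all $K\in\mathcal K$ and $\Delta\in\ns K$.
\item No finite convex combination of elements of $\{r_\delta:\delta\in\D\}\cup\bigcup_{K\in\mathcal K}\overline K$ dominates $r_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1): Let $\D^+$ be the set of convex combinations in (2), each regarded as a procedure that is its own risk function. This is a convex problem in which $r_0$ is admissible. For $K\in\mathcal K$, the convex hull of $\{r_\delta:\delta\in K\}$ is a precompact convex subset of $\D^+$. Apply Theorem~\ref{t.main}.

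(1)$\Rightarrow$(2): Let $g\in\overline K$ with $K\in\mathcal K$. Every finitely supported prior $\pi$ satisfies $\pi(g)\ge\inf_{\delta\in K}r(\pi,\delta)$, by continuity. By transfer, $\Pi(\ns g-\ns r_0)\ge-\rho$. This inequality also holds for $g=r_\delta$, and hence for all $g\in\D^+$. If such a $g$ dominated $r_0$, with $g(\theta)=r_0(\theta)-\eta<r_0(\theta)$, we would obtain $\eta\,\Pi(\{\ns\theta\})\le\rho$. This contradicts (1).
\end{proof}

For a convex $\D$ with loss bounded below, take $\mathcal K=\{\D\}$. Every element of $\overline\D$ lies above an element of $\Lim\D$. So \emph{all} internal procedures can be allowed as competitors if and only if no pointwise limit of risk functions dominates $r_0$. This condition is strictly stronger than admissibility.

\begin{example}
Let $\Theta=\{0,1\}$, with no data and with randomization allowed. Action $0$ has loss vector $(1,0)$, and action $n\ge1$ has loss vector $(0,1/n)$. Action $0$ is admissible, being the only procedure with zero risk at $\theta=1$. Under every prior $\pi$, its Bayes risk exceeds the infimum of the Bayes risks by exactly $\pi(\{0\})$. Thus (a) and (c) cannot both hold with $K=\D$. The example also shows that Blyth's method in its classical form, which uses this infimum, is incomplete without some closure assumption.
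\end{example}

\subsection{Sequences of priors}

Lemma~\ref{l.finite} has a consequence that mentions no infinitesimals. The first assertion below is in substance classical \cite{stein,lecam,farrell}. The second makes the optimality exact.

\begin{corollary}\label{c.seq}
Let $\D$ be convex and precompact, let $\Theta$ be a separable topological space, and let $\delta_0$ be admissible with finite risk. There are finitely supported priors $\pi_n$ such that, for every nonempty open $O\subseteq\Theta$,
\[
\frac{r(\pi_n,\delta_0)-\inf_{\delta\in\D}r(\pi_n,\delta)}{\pi_n(O)}\longrightarrow0.
\]
Suppose also that $\delta_0$ is extreme, $r_0$ is continuous, and all risk functions are lower semicontinuous. Then the same priors can be chosen so that
\begin{equation}\label{e.eventual}
r_\delta\ne r_0\quad\Longrightarrow\quad r(\pi_n,\delta)>r(\pi_n,\delta_0)\text{ for all sufficiently large }n.
\end{equation}
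\end{corollary}

\begin{proof}
Let $\theta_1,\theta_2,\dots$ be dense. Apply Lemma~\ref{l.finite} with $A_1=A_\D$, $L=\{0\}$, $\varepsilon=1/n$, and $Q_j=\{1_{\{\theta_j\}}\}$ for $j\le n$. Normalize the resulting measure to obtain $\pi_n$. Once $O$ contains one of $\theta_1,\dots,\theta_n$, the displayed ratio lies in $[0,n^{-2}]$.

If $\delta_0$ is extreme, then $A_\D\cap N=\{0\}$ by Lemma~\ref{l.hull}(ii). We may therefore use the larger sets $Q_j=\{f\in A_\D:f(\theta_j)\ge1/n\}$. If $r_\delta\ne r_0$, the open set $\{f_\delta>0\}$ is nonempty by admissibility, so it contains some $\theta_j$. Then $f_\delta\in Q_j$ for all large $n$, which gives \eqref{e.eventual}.
\end{proof}

Condition \eqref{e.eventual} clearly implies admissibility. So under these hypotheses, an extreme procedure is admissible if and only if it is eventually the unique Bayes procedure, in the sense of \eqref{e.eventual}, along one sequence of priors.

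\section{Examples and applications}

\subsection{Inadmissibility of the Graybill--Deal estimator}

Consider $p\ge2$ independent normal samples, of sizes $n_i\ge2$, with a common mean $\mu$ and unknown variances $\sigma_i^2>0$. The loss is squared error. Let $X_i$ be the $i$th sample mean, and let $S_i$ be the $i$th residual sum of squares divided by $n_i$. With $\lambda_i=n_i/\sigma_i^2$ and $m_i=n_i-1$, these variables are independent and
\[
X_i\sim\mathcal N(\mu,1/\lambda_i),\qquad\lambda_iS_i\sim\chi^2_{m_i}.
\]
For constants $c_1,\dots,c_p>0$, put
\[
\hat\mu=a(S)\cdot X,\qquad a_i(s)=\frac{c_i/s_i}{\sum_jc_j/s_j}.
\]
The Graybill--Deal estimator is the case $c_i=m_i$.

\begin{theorem}\label{t.gd}
For all $p\ge2$, all $n_i\ge2$ and all $c_i>0$, there is an unbiased, affinely equivariant estimator whose risk is strictly smaller than that of $\hat\mu$ at every parameter value. In particular, the Graybill--Deal estimator is inadmissible.
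\end{theorem}

The competitors considered in \cite[Section~5.1]{drs} have weights depending only on the sample variances. Ours also use the differences of the sample means. The reduction to equivariant estimators goes back to Zacks \cite{zacks} for two samples, and passing to a limiting prior on a compactified parameter space is a standard device in complete class theory. From Theorem~\ref{t.main} we need only Bayes optimality among standard procedures. The decisive step is Claim~\ref{c.beta}.

Put $\Lambda=\sum_i\lambda_i$ and $w=\lambda/\Lambda$. Then $w$ ranges over the relative interior $W^\circ$ of the closed probability simplex $W\subseteq\R^p$. Let $Y_i=X_i-X_p$, and define
\[
V_w(y)=\sum_iw_iy_i^2-(w\cdot y)^2\ge0,\qquad
\Omega=\{(v,u)\in\R^p\times(0,\infty)^p:v_p=0,\ u_p=1\}.
\]
Let $\mathcal G$ be the vector space of continuous, compactly supported functions $g(v,u)$ on $\Omega$ that are odd in $v$. For $g\in\mathcal G$, set
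\[
\hat\mu_g=\hat\mu+\sqrt{S_p}\;g\big(Y/\sqrt{S_p},\,S/S_p\big).
\]
This estimator has finite risk and is affinely equivariant. It is unbiased because $(Y,S)$ and $(-Y,S)$ have the same law. Finally, with $m=\sum_im_i$, write
\[
k=\frac{m+p+1}2,\qquad q_w(v,u)=\big(w\cdot u+V_w(v)\big)^{-k},\qquad d\tau=\prod_{i<p}u_i^{m_i/2-1}\,du_i\,dv_i.
\]

\begin{claim}\label{c.risk}
The risk of $\hat\mu_g$ minus the risk of $\hat\mu$ is $C(\lambda)J(w,g)$, where $C(\lambda)>0$ and
\[
J(w,g)=\int_\Omega\big[g^2+2g\,(a(u)-w)\cdot v\big]\,q_w\,d\tau.
\]
For each $g$, this formula defines a continuous function of $w$ on the closed simplex $W$.
\end{claim}

\begin{proof}
We have $\sum_i\lambda_i(X_i-\mu)^2=\Lambda V_w(Y)+\Lambda(w\cdot X-\mu)^2$. So $w\cdot X-\mu$ has mean zero and is independent of $(Y,S)$, and the density of $(Y,S)$ is proportional to
\[
\prod_is_i^{m_i/2-1}\exp\big(-\tfrac\Lambda2(w\cdot s+V_w(y))\big).
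\]
Also $\hat\mu-w\cdot X=(a(S)-w)\cdot Y$. Writing $h=\hat\mu_g-\hat\mu$, we find that the difference of the risks is $\E\big[h^2+2h\,(a(S)-w)\cdot Y\big]$.

Substitute $y=\sqrt z\,v$ and $s=zu$, where $z=s_p$. The Jacobian contributes $z^{3(p-1)/2}$, the product in the density contributes $z^{m/2-p}$, and the integrand contributes $z$. The total power is $z^{k-1}$, so integrating over $z$ gives $\Gamma(k)(2/\Lambda)^kq_w(v,u)$. This proves the formula. Continuity holds because $w\cdot u\ge\min_iu_i$ is bounded away from zero on the support of $g$, uniformly in $w\in W$.
\end{proof}

\begin{claim}\label{c.prior}
If no $J(\cdot,g)$ dominates $0$ on $W^\circ$, there is a probability measure $G$ on $W$ such that
\begin{equation}\label{e.G}
\Psi(v,u):=\int_W(a(u)-w)\cdot v\;q_w(v,u)\,G(dw)=0\qquad\text{for all }(v,u)\in\Omega.
\end{equation}
\end{claim}

\begin{proof}
The problem $(W^\circ,\mathcal G,J)$ is convex, and by assumption $0$ is admissible in it. Let $\Pi$ be given by Theorem~\ref{t.main}. The map $\varphi\mapsto\st\Pi(\ns\varphi)$ is a normalized positive linear functional on $C(W)$, so it is integration against a probability measure $G$. By (b), $\int J(w,g)\,G(dw)\ge0$ for every $g\in\mathcal G$. Replace $g$ by $tg$ and let $t\to0$ from both sides. This gives $\int g\Psi\,d\tau=0$ for all $g\in\mathcal G$. Since $\Psi$ is continuous and odd in $v$, it vanishes.
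\end{proof}

\begin{claim}\label{c.beta}
No probability measure $G$ on $W$ satisfies \eqref{e.G}.
\end{claim}

\begin{proof}
Let $c=c_1/\sum_ic_i\in(0,1)$. We first observe the following. Suppose $\kappa>1$ and $H$ is a nonzero finite measure on $[0,1]$ with
\begin{equation}\label{e.kappa}
\int\frac{c-\omega-\xi(1-c)\omega}{(1+\xi\omega)^\kappa}\,H(d\omega)=0\qquad(|\xi|<1).
\end{equation}
Then $H$ is a multiple of $\mathrm{Beta}\big(c(\kappa-1),(1-c)(\kappa-1)\big)$.

To see this, let $M_j$ be the $j$th moment of $H$ and expand \eqref{e.kappa} in powers of $\xi$. The constant term gives $M_1=cM_0$. For $j\ge1$, the coefficient of $\xi^j$ gives
\[
\binom{-\kappa}{j}(cM_j-M_{j+1})=(1-c)\binom{-\kappa}{j-1}M_j.
\]
Since $j\binom{-\kappa}{j}=-(\kappa+j-1)\binom{-\kappa}{j-1}$, we obtain
\[
M_{j+1}=\frac{c(\kappa-1)+j}{\kappa-1+j}\,M_j\qquad(j\ge0).
\]
This is the moment recursion of the stated beta law, and moments determine a measure on $[0,1]$.

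Now suppose that $G$ satisfies \eqref{e.G}, and let $H$ be the law of $w_1$ under $G$. Take $v=(\sqrt t,0,\dots,0)$ with $t>0$, and $u=(1+\xi,1,\dots,1)$ with $|\xi|<1$. Then
\[
a_1(u)=\frac c{1+\xi(1-c)},\qquad w\cdot u=1+\xi w_1,\qquad V_w(v)=tw_1(1-w_1).
\]
So \eqref{e.G} becomes
\[
\int\frac{c-\omega-\xi(1-c)\omega}{\big(1+\xi\omega+t\omega(1-\omega)\big)^k}\,H(d\omega)=0.
\]
Letting $t\downarrow0$ shows that $H$ satisfies \eqref{e.kappa} with $\kappa=k$. Thus $H$ is a beta law whose parameters sum to $k-1$. Consequently $H'=\omega(1-\omega)H$ is a nonzero multiple of a beta law whose parameters sum to $k+1$.

On the other hand, differentiating in $t$ and then letting $t\downarrow0$ shows that $H'$ satisfies \eqref{e.kappa} with $\kappa=k+1$. So the parameters of $H'$ sum to $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gd}]
By Claims~\ref{c.prior} and~\ref{c.beta}, there is a nonzero $g\in\mathcal G$ with $J(w,g)\le0$ for all $w\in W^\circ$. For every such $w$,
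\[
J(w,g/2)=\tfrac12J(w,g)-\tfrac14\int_\Omega g^2q_w\,d\tau<0.
\]
By Claim~\ref{c.risk}, the estimator $\hat\mu_{g/2}$ is as required.
\end{proof}

\subsection{Finitely additive and lexicographic priors}

Our last result shows that the familiar standard substitutes cannot replace the hyperprior in Theorem~\ref{t.main}.

Let $(\pi_i)_{i\in I}$ be a linearly ordered family of finitely additive priors, in a problem with bounded risks. Call $\delta_0$ \emph{lexicographically Bayes} under this family if, for every $\delta$, one of the following holds: $\pi_i(f_\delta)=0$ for all $i$; or there is $i$ with $\pi_i(f_\delta)>0$ and $\pi_j(f_\delta)\ge0$ for all $j<i$. For well-ordered $I$, this is the usual notion.

Take $\Theta=\{1/j:j\ge2\}$, and observe a geometric variable with $P_\theta(x)=(1-\theta)\theta^x$ for $x=0,1,\dots$. The task is to guess the parity of $j$, with zero--one loss. A procedure guesses ``odd'' with probability $\frac12+h(x)$, where $|h|\le\frac12$. The class $\D$ of all procedures is convex and precompact. Let $\delta_0$ be the coin toss $h=0$. The risk of $h$ minus that of $\delta_0$ is
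\[
f_h(\theta)=(-1)^j(1-\theta)\sum_{x\ge0}h(x)\theta^x\qquad(\theta=1/j).
\]

\begin{theorem}\label{t.example}
In this problem $\delta_0$ is admissible, and the following hold.
\begin{enumerate}
\item No internal prior makes $\ns\delta_0$ exactly Bayes among $\ns\D$. Thus $-\rho$ cannot be replaced by $0$ in Theorem~\ref{t.main}\textup{(c)}.
\item If $\delta_0$ is lexicographically Bayes under finitely additive priors $(\pi_i)_{i\in I}$, then $\pi_i(\{\theta\})=0$ for all $i$ and $\theta$.
\item Let $\mathcal P$ be a set of countably additive priors such that, for every $h$, some $\pi\in\mathcal P$ makes $\delta_0$ at least as good as both $h$ and $-h$. Then $|\mathcal P|\ge2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $h\ne0$, the power series $\sum_xh(x)\theta^x$ has a constant nonzero sign for small $\theta>0$. So $f_h$ takes both signs, and $\delta_0$ is admissible.

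We next note the following fact.
\begin{equation}\label{e.atoms}
\text{If $\pi(f_h)=0$ for all finitely supported $h$, then $\pi(\{\theta\})=0$ for all $\theta$.}
\end{equation}
Here $\pi$ may be finitely additive. Indeed, $1_{\{\theta\}}$ is continuous on the compact set $\Theta\cup\{0\}$, so it is a uniform limit of polynomials there. Hence $1_{\{\theta\}}$ is a uniform limit of scalar multiples of functions $f_h$ with $h$ finitely supported. This proves \eqref{e.atoms}.

(1) Since $f_{-h}=-f_h$, a prior making $\delta_0$ Bayes annihilates every $f_h$. By \eqref{e.atoms}, it cannot be countably additive on the countable set $\Theta$. Now apply transfer.

(2) Suppose that $\pi_i(f_h)\ne0$ for some $i$ and $h$. The definition then supplies one index for $h$ and one for $-h$. At the smaller of these indices, the two requirements contradict each other. So every $\pi_i$ annihilates every $f_h$, and \eqref{e.atoms} applies.

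(3) Let $h_t(x)=t^x/2$ for $t\in[0,1]$. For a countably additive $\pi$, the function
\[
t\longmapsto\pi(f_{h_t})=\frac12\sum_{j\ge2}\pi(\{1/j\})\,(-1)^j\,\frac{1-1/j}{1-t/j}
\]
extends analytically to $|t|<2$. If all its Taylor coefficients at $0$ vanished, $\pi$ would satisfy the hypothesis of \eqref{e.atoms}, which is impossible. So it has only finitely many zeros in $[0,1]$. By assumption, every $t\in[0,1]$ is a zero for some $\pi\in\mathcal P$. Hence $|\mathcal P|\ge2^{\aleph_0}$.
\end{proof}

By (2), the lexicographic characterization of \cite{kambhampati} does not extend to countable parameter spaces. Moreover, a system as in (2) cannot certify admissibility at all. The procedure $\delta_0$ remains lexicographically Bayes if we add a procedure with the dominating risk function $r_0-\frac121_{\{\theta\}}$.

By (3), no sequence of priors makes $\delta_0$ eventually at least as good as each competitor, so the second part of Corollary~\ref{c.seq} has no such analogue for non-extreme procedures. Finally, in an ultrapower over an index set $I$, an internal prior is represented by a family $(\pi_i)_{i\in I}$. If it makes $\ns\delta_0$ Bayes among the standard procedures, then this family satisfies the hypothesis of (3). So both Theorem~\ref{t.main} and \cite[Theorem~3.2]{drs} would fail in any ultrapower over fewer than $2^{\aleph_0}$ indices.

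\end{document}
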